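\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark} \newtheorem{rem}[thm]{Remark}
\theoremstyle{definition} \newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The web of singular Calabi--Yau varieties is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two Calabi--Yau varieties of the same dimension $n\geq 3$ are
connected by flat deformations and Kustin--Miller unprojections, passing only
through normal Gorenstein projective Calabi--Yau varieties. No assumption is made
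on the fundamental group, the Picard number, the number of moduli or the
characteristic. For threefolds, three deformations and two bitransitions always
suffice. The chains contain singularities which are not log canonical, and we
show that in general this cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

By a Calabi--Yau $n$-fold we mean a smooth projective variety $X$ of dimension $n$
with trivial canonical bundle and $H^i(X,\OO_X)=0$ for $0<i<n$. Starting from
dimension three there are a great many families of these, and no classification
is known. Reid \cite{RF} suggested that the threefolds may nevertheless all be
related by birational contractions and deformations. Gross \cite{Gr} gave this
idea a projective form, known as the Web conjecture: one should be able to pass
between any two simply connected Calabi--Yau threefolds by geometric transitions,
each consisting of a contraction onto a singular Calabi--Yau threefold followed
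by a smoothing.

The evidence comes from threefolds with some additional structure. Connectedness
has been studied for complete intersections in products of projective spaces
\cite{GH}, for hypersurfaces in toric varieties \cite{CGGK,KS}, and for elliptic
fibrations (see \cite{AGNT} for a recent account). Kapustka \cite{Kap} observed
that a Kustin--Miller unprojection often gives a pair of transitions, which he
called a bitransition. He used this to attach many families of Picard number one
to the web, among them a cascade of quadric sections of Mukai varieties. All
these arguments begin from a description of the threefolds to be connected. For
arbitrary threefolds one has Hartshorne's connectedness theorem for the Hilbert
scheme \cite{Har}, but it requires equal Hilbert polynomials and says nothing
about the schemes met on the way.

In this paper we treat all Calabi--Yau varieties at once. We work with singular
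Calabi--Yau varieties as they are defined in \cite{Kap}: they are normal and
Gorenstein, with trivial dualizing sheaf and no intermediate cohomology. Our main
result, Theorem \ref{main}, says that in each dimension $n\geq3$ any two of them
are connected, within this class, by deformations and birational morphisms. It
holds over every algebraically closed field. In particular it covers rigid
threefolds, threefolds with infinite fundamental group, and threefolds which do
not lift to characteristic zero. The chain is explicit and its length depends
only on $n$.

The idea is to reduce the problem to the irreducibility of the moduli space of
curves. A Calabi--Yau variety degenerates to a cone over a curve section $C$. This
cone is built on a root of $\omega_C$ with many sections, so it does not follow a
general deformation of $C$. We show that $n-1$ projections from points turn it
into a hypersurface in a cone over the \emph{canonical} model of $C$, and this
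hypersurface does follow every deformation of $C$. For threefolds it is a quadric
section, and belongs to the continuation of Kapustka's cascade to arbitrary genus.
It then remains to find curve sections of the same genus on the two given
varieties.

This result does not decide Gross's conjecture. In a geometric transition both
ends are smooth and the variety between them has canonical singularities. Our
chains need not return to a smooth variety after each step, and they contain
singularities which are not log canonical. For a theorem about all Calabi--Yau
threefolds, however, such singularities are necessary: we prove in Theorem
\ref{lc} that an \'etale quotient of an abelian threefold cannot be connected to
the quintic through normal log canonical Calabi--Yau threefolds.

\section{Preliminaries}

We work over an algebraically closed field $k$. Throughout, $n\geq 3$ and $r=n-1$.

\begin{defi}
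A \emph{singular Calabi--Yau $n$-fold} is a normal Gorenstein projective variety
$X$ of dimension $n$ with $\omega_X\cong\OO_X$ and $H^i(X,\OO_X)=0$ for $0<i<n$.
It is allowed to be smooth.
\end{defi}

\begin{defi}
Let $Y$ and $Y'$ be singular Calabi--Yau $n$-folds. They are connected by a
\emph{deformation}, written $Y\sim Y'$, if they are fibers of a flat projective
family over a smooth connected curve, all of whose closed fibers are singular
Calabi--Yau $n$-folds. They are connected by a \emph{bitransition} if there are a
singular Calabi--Yau $n$-fold $Z$ and birational morphisms
$Y\leftarrow Z\rightarrow Y'$.
\end{defi}

Thus our bitransition is the birational part of a geometric bitransition of
\cite{Kap}, except that $Z$ may be singular.

Most of our varieties will be given by graded rings $R=\bigoplus_{j\geq0}R_j$,
finitely generated over $R_0=k$. If $R$ is Gorenstein, its $a$-invariant is the
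integer $a$ with $\omega_R\cong R(a)$. Adjoining a variable of weight $w$
decreases it by $w$, and dividing by a nonzerodivisor of degree $w$ increases it
by $w$ (see \cite{GW}).

\begin{lemm}\label{ring}
If $R$ is a normal Gorenstein graded domain of dimension $n+1$ with $a$-invariant
$0$, then $\Proj R$ is a singular Calabi--Yau $n$-fold.
\end{lemm}

\begin{proof}
Choose a Veronese subring $S$ of $R$ which is generated in degree one. It is
normal. Local cohomology and the canonical module commute with passing to Veronese
subrings \cite[Section 3.1]{GW}, so $S$ is Cohen--Macaulay and $\omega_S\cong S$.
Hence $Y=\Proj S$ is normal and Cohen--Macaulay with $\omega_Y\cong\OO_Y$, and
$H^i(Y,\OO_Y)=H^{i+1}_{S_+}(S)_0=0$ for $0<i<n$.
\end{proof}

\begin{ex}
Let $\theta$ be an ample line bundle on a smooth projective curve $C$, and put
$$R(C,\theta)=\bigoplus_{j\geq0}H^0(C,\theta^j).$$
This is a normal domain of dimension two, hence Cohen--Macaulay. Its spectrum is
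smooth away from the vertex, and its canonical module is
$\bigoplus_{j\in\mathbb{Z}}H^0(C,\omega_C\otimes\theta^j)$. So if
$\omega_C\cong\theta^a$, it is Gorenstein with $a$-invariant $a$.
\end{ex}

Of the theory of unprojections \cite{KuM,PR} we need only the simplest case.

\begin{ex}\label{AxBy}
This is Reid's $Ax-By$ construction \cite[Section 2]{Reid}. Consider a
hypersurface $f_1g_2=f_2g_1$ in a Gorenstein graded ring, where $f_1,f_2$ is a
regular sequence. It contains the divisor $f_1=f_2=0$. The Kustin--Miller
unprojection of this divisor is obtained by adjoining a variable $t$ subject to
$$f_1t=g_1,\qquad f_2t=g_2.$$
When $t$ has positive weight, the inverse map is the projection from the point at
which $t$ is the only nonzero coordinate.
\end{ex}

We can now state our result. Its proof occupies the next four sections.

\begin{thm}\label{main}
Any two singular Calabi--Yau $n$-folds $X$ and $X'$ are connected by a chain
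$$X\sim Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_{n-1}\sim
Y'_{n-1}\dashleftarrow\dots\dashleftarrow Y'_1\dashleftarrow Y'_0\sim X'$$
of singular Calabi--Yau $n$-folds, in which every dashed arrow is a bitransition
inverse to a Kustin--Miller unprojection. For $n=3$ each of the two pairs of
arrows composes to a single bitransition, so that there is a chain
$$X\sim Y_0\leftarrow Z\rightarrow Y_2\sim Y_2'\leftarrow Z'\rightarrow Y_0'\sim X'.$$
\end{thm}

\section{Cones over curves}

Let $X$ be a singular Calabi--Yau $n$-fold. Choose a very ample line bundle $L$
such that
\begin{equation}\label{acm}
H^i(X,L^j)=0\qquad\text{for } 0<i<n \text{ and all } j\in\mathbb{Z}.
\end{equation}
Any high power of an ample bundle will do. Indeed, the vanishing holds for $j>0$
by Serre's theorem, for $j<0$ by duality, and for $j=0$ by definition. Write
$d=L^n$.

The first step is the classical degeneration of a variety to the cone over a
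section, often called sweeping out the cone (compare \cite{Pin}).

\begin{prop}\label{cone}
Let $m_1,\dots,m_r$ be positive integers with sum $a$. Let $C\subset X$ be the
intersection of general divisors from $|L^{m_1}|,\dots,|L^{m_r}|$, and let
$\theta=L|_C$. Then $C$ is a smooth connected curve with $\omega_C\cong\theta^a$.
Its genus $g$ is given by
\begin{equation}\label{genus}
2g-2=d\,m_1\cdots m_r\,(m_1+\dots+m_r),
\end{equation}
and
$$X\sim\Proj R(C,\theta)[y_1,\dots,y_r],\qquad \deg y_i=m_i.$$
\end{prop}

\begin{proof}
The singular locus of $X$ has dimension at most $n-2$. So $C$ avoids it, and $C$
is a smooth curve by Bertini's theorem. Adjunction gives $\omega_C\cong\theta^a$.

By \eqref{acm} the ring $R=\bigoplus_{j\geq0} H^0(X,L^j)$ is Cohen--Macaulay. The
equations $f_1,\dots,f_r\in R$ of $C$ therefore form a regular sequence, and the
quotient by them has depth two. It follows that this quotient is the full ring
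$R(C,\theta)$. In particular $H^0(C,\OO_C)=k$, so $C$ is connected and
\eqref{genus} holds.

Now consider the graded $k[\tau]$-algebra
$$R[\tau,y_1,\dots,y_r]/(f_1-\tau y_1,\dots,f_r-\tau y_r),\qquad\deg\tau=0.$$
It is flat, because the equations form a regular sequence for every value of
$\tau$. Its fibers are $R$ for $\tau\neq0$ and $R(C,\theta)[y_1,\dots,y_r]$ for
$\tau=0$. The last ring is a normal Gorenstein domain with $a$-invariant
$a-\sum m_i=0$, so Lemma \ref{ring} applies to it.
\end{proof}

We use the freedom in the degrees $m_i$ to match two varieties.

\begin{lemm}\label{same}
For any positive integers $d,d'$ there are positive integers $m_1,\dots,m_r$ and
$m_1',\dots,m_r'$ such that
$$d\,m_1\cdots m_r\,(m_1+\dots+m_r)=d'\,m'_1\cdots m'_r\,(m'_1+\dots+m'_r).$$
\end{lemm}

\begin{proof}
The case $d=d'$ is clear, so assume $d<d'$. Choose a rational number $\lambda$
with $d/d'<\lambda<\sqrt{d/d'}$ and put
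$$u=(r-1)\,\frac{d'\lambda-d}{d-d'\lambda^2}.$$
Then $u>0$, since $r\geq2$, and $du(u+r-1)=d'\lambda u(\lambda u+r-1)$. Thus
$(1,\dots,1,u)$ and $(1,\dots,1,\lambda u)$ solve the equation in positive
rational numbers. The equation is homogeneous, so we can clear denominators.
\end{proof}

\section{Covers of toric varieties}

The graphs of our projections must be shown to be Gorenstein and to have no
intermediate cohomology. Their singularities are not rational, so the usual
vanishing theorems do not apply to them. We shall instead view them as finite
covers of toric varieties.

Fix a smooth projective curve $C$, an ample line bundle $\theta$ with
$\theta^a\cong\omega_C$ for some $a\geq1$, and two sections $s,s'$ of $\theta$
without common zeros. They define a finite morphism $f=(s:s')\colon C\to\PP^1$.
Fix also an $n$-dimensional torus with two characters $\chi$ and $\mu$, where
$\chi$ is primitive. Toric varieties are assumed to be normal.

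\begin{defi}
A projective toric variety $T$ with this torus is \emph{admissible} if for every
invariant prime divisor $E\subset T$ we have
$$(\ord_E\chi,\ord_E\mu)\in\{(0,1),\ (1,1),\ (-1,-a-1)\}.$$
\end{defi}

Identify $\chi$ with $s/s'\in k(C)$. Since $k(T)$ is purely transcendental over
$k(\chi)$, the ring $F=k(C)\otimes_{k(\chi)}k(T)$ is a field. We denote by
$\pi\colon T_C\to T$ the normalization of $T$ in $F$. A birational toric morphism
$T\to T'$ induces a birational morphism $T_C\to T'_C$.

\begin{prop}\label{toric}
If $T$ is admissible, then $T_C$ is a singular Calabi--Yau $n$-fold.
\end{prop}

\begin{proof}
The variety $T_C$ is normal and projective. Let $D$ be the divisor of poles of
$\chi$, and put $q=a+2$. By admissibility $D$ is reduced and
$\operatorname{div}\mu=\sum E-qD$, where the sum is over all invariant prime
divisors. Hence
$$\omega_T\cong\OO_T(-qD).$$

Let $T^\circ\subset T$ be the union of the orbits of codimension at most one. As
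$\chi$ is primitive and has only simple zeros and poles, it defines a smooth
morphism $\chi\colon T^\circ\to\PP^1$, with $\chi^*\OO(1)\cong\OO(D)$. The fiber
product $T^\circ\times_{\PP^1}C$ is then smooth, finite and flat over $T^\circ$,
and has function field $F$. So it equals $\pi^{-1}(T^\circ)$. Its canonical bundle
is the product of the pullbacks of $\omega_{T^\circ/\PP^1}\cong\OO((2-q)D)$ and of
$\omega_C\cong f^*\OO(a)$, and is therefore trivial. The complement of
$\pi^{-1}(T^\circ)$ has codimension at least two, so $\omega_{T_C}\cong\OO_{T_C}$.

Next write $f_*\OO_C=\bigoplus_j\OO_{\PP^1}(-j)^{\oplus\beta_j}$. Since
$H^0(C,\theta^{-1})=H^1(C,\theta^{a+1})=0$, only the values $0\leq j\leq q$ occur.
By flat base change,
$$\pi_*\OO_{T_C}\cong\bigoplus_{j=0}^{q}\OO_T(-jD)^{\oplus\beta_j}$$
holds on $T^\circ$. Both sides are reflexive, so it holds on $T$. It now suffices
to show that each sheaf $\OO_T(-jD)$ with $0\leq j\leq q$ is Cohen--Macaulay and
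has no cohomology in degrees $0<i<n$.

Recall that $T$ is Cohen--Macaulay and $H^i(T,\OO_T)=0$ for $i>0$, in any
characteristic \cite{Dan}. For $j=q$ our sheaf is $\omega_T$, and the claim follows
by duality. For $0\le j<q$ we use a splitting familiar from Thomsen's work
\cite{Th}. Let $\psi\colon T\to T$ be the finite morphism extending the $q$-th
power map of the torus. The sheaf $\psi_*\OO_T$ is Cohen--Macaulay and has no
higher cohomology. It decomposes according to the classes of characters modulo
$q$-th powers. The summand for the class of $\mu^j$ is spanned, on an invariant
affine open set, by the regular monomials of the form $\mu^jh^q$, with $h$ a
character. Such a monomial is regular along $E$ exactly when
$q\ord_Eh+j\ord_E\mu\geq0$. If $E\not\subset D$ then $\ord_E\mu=1$, and the
condition is $\ord_Eh\geq0$. If $E\subset D$ then $\ord_E\mu=1-q$, and the
condition is $\ord_Eh\geq j$. Thus this summand is isomorphic to $\OO_T(-jD)$,
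which proves the claim.
\end{proof}

\section{A cascade of unprojections}

The varieties of our cascade are all given by one equation of the following shape.

\begin{lemm}\label{hyp}
Let $A$ be the section ring of an ample line bundle on a smooth projective curve,
and let $0\neq\sigma\in A_b$ with $b\geq0$. Give $y_1,\dots,y_r,x$ positive weights
with $\sum\deg y_i=b+\deg x$. Then
$$R=A[y_1,\dots,y_r,x]/(y_1\cdots y_r-\sigma x)$$
is a normal domain of dimension $n+1$. If $A$ is Gorenstein with $a$-invariant
equal to $\deg x$, then $\Proj R$ is a singular Calabi--Yau $n$-fold.
\end{lemm}

\begin{proof}
The ring $R$ is Cohen--Macaulay of dimension $r+2=n+1$. The part of $\Spec R$
over the vertex of $\Spec A$ has dimension $r$. At any other singular point, the
Jacobian criterion shows that $\sigma$ and at least two of the $y_i$ vanish. Such
points also form a set of dimension at most $r$. So $R$ is normal by Serre's
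criterion, and it is a domain because it is graded with $R_0=k$. Under the last
assumption $R$ is Gorenstein with $a$-invariant
$\deg x-(\deg x+\sum\deg y_i)+\sum\deg y_i=0$, and Lemma \ref{ring} applies.
\end{proof}

Keep $C,\theta,a,s,s'$ as in the previous section, and let $A=R(C,\theta)$. For a
vector $m=(m_1,\dots,m_r)$ of positive integers with $b=\sum m_i-a\geq0$, put
$$R(m)=A[y_1,\dots,y_r,x]/(y_1\cdots y_r-s^bx),\qquad \deg y_i=m_i,\quad\deg x=a.$$
By Lemma \ref{hyp}, $Y(m)=\Proj R(m)$ is a singular Calabi--Yau $n$-fold. When
$b=0$ the equation eliminates $x$, and $Y(m)$ is the cone of Proposition
\ref{cone}.

Define $P(m)$ by the same equation and weights, with $k[s,s']$ in place of $A$, and
let $T(m)=\Proj P(m)$. The ring $P(m)$ is normal by Lemma \ref{hyp}, and is
generated by Laurent monomials in $s,s',y_1,\dots,y_r$. So $T(m)$ is a toric
variety, whose character lattice has the basis
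$s/s',\,y_1/s'^{\,m_1},\dots,y_r/s'^{\,m_r}$. We take
$$\chi=\frac{s}{s'},\qquad\mu=\frac{s\,x}{s'^{\,a+1}}.$$

\begin{lemm}\label{adm}
The variety $T(m)$ is admissible, and $Y(m)=T(m)_C$.
\end{lemm}

\begin{proof}
The complement of the torus in $\Spec P(m)$ is given by $ss'x=0$. The equation
shows that each of $s$, $s'$, $x$ cuts out a reduced divisor, and that any two of
these divisors meet in codimension two. Hence along an invariant prime divisor
exactly one of $s,s',x$ vanishes, and it does so to order one. The orders of
$(\chi,\mu)$ in the three cases are $(1,1)$, $(-1,-a-1)$ and $(0,1)$. In each case
the valuation takes the value $\pm1$ on $k(T(m))$, so it restricts there to the
order function of the corresponding divisor of $T(m)$. This proves admissibility.

Since $s$ and $s'$ have no common zeros, $A$ is finite over $k[s,s']$. So $R(m)$ is
finite over $P(m)$. Thus $Y(m)$ is a normal variety, finite over $T(m)$, with
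function field $F$.
\end{proof}

Suppose now that $m'_i\geq m_i$ for all $i$, and write $y_i'$ for the variables of
$R(m')$. The substitution
$$y_i'=s^{m_i'-m_i}y_i$$
gives graded inclusions $R(m')\subset R(m)$ and $P(m')\subset P(m)$. They become
equalities when $s$ is inverted. We obtain birational projections
$Y(m)\dashrightarrow Y(m')$ and $T(m)\dashrightarrow T(m')$. The second identifies
the two tori, together with their characters $\chi$ and $\mu$.

\begin{prop}\label{bit}
The projection $Y(m)\dashrightarrow Y(m')$ is a bitransition in each of the
following cases:
\begin{itemize}
\item[(i)] $m$ and $m'$ differ in exactly one entry;
\item[(ii)] $n=3$.
\end{itemize}
In case \textup{(i)} its inverse is a Kustin--Miller unprojection.
\end{prop}

\begin{proof}
The map $T(m)\dashrightarrow T(m')$ is a morphism outside the set $\Sigma$ of
common zeros of $s,s',x,y_1',\dots,y_r'$. In case (i), if the $j$-th entry changes,
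$\Sigma$ is the point at which only $y_j$ is nonzero. In case (ii), $\Sigma$ is
contained in the set $s=s'=x=y_1y_2=0$, which consists of two points. In both cases
$\Sigma$ is finite.

Let $\Gamma$ be the normalization of the closure of the graph in
$T(m)\times T(m')$. It is a projective toric variety with the same torus. Let
$E\subset\Gamma$ be an invariant prime divisor. If $E$ does not map into $\Sigma$,
then $\Gamma\to T(m)$ is an isomorphism at the generic point of $E$. If $E$ maps to
a point of $\Sigma$, then $E\to T(m')$ is finite, because $\Gamma$ is finite over
the product. So in either case $E$ is the strict transform of an invariant divisor
of $T(m)$ or of $T(m')$. By Lemma \ref{adm}, $\Gamma$ is admissible. By
Proposition \ref{toric}, $Z=\Gamma_C$ is a singular Calabi--Yau $n$-fold, and it
has birational morphisms to $Y(m)=T(m)_C$ and to $Y(m')=T(m')_C$.

Finally, in case (i) put $e=m_j'-m_j$ and $p=\prod_{i\neq j}y_i$. The equation of
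$R(m')$ is $p\,y_j'=s^e\cdot s^bx$. The ring $R(m)$ is obtained from $R(m')$ by
adjoining $y_j$ subject to
$$s^ey_j=y_j',\qquad p\,y_j=s^bx.$$
By Example \ref{AxBy} this is the unprojection of the divisor $s^e=p=0$.
\end{proof}

\section{Canonical curves}

Let $C$ be any smooth projective curve of genus $g\geq2$, and let
$0\neq\sigma\in H^0(C,\omega_C^{r-1})$. Put
$$Q(C,\sigma)=\Proj R(C,\omega_C)[y_1,\dots,y_r,x]/(y_1\cdots y_r-\sigma x),$$
where all the new variables have weight one. The canonical ring has $a$-invariant
$1$, so $Q(C,\sigma)$ is a singular Calabi--Yau $n$-fold by Lemma \ref{hyp}. No root
of $\omega_C$ appears in this definition.

\begin{prop}\label{move}
If $C$ and $C'$ have the same genus, then $Q(C,\sigma)\sim Q(C',\sigma')$ for all
nonzero $\sigma$ and $\sigma'$.
\end{prop}

\begin{proof}
Let $\rho\colon\mathcal{C}\to H_g$ be the universal family over the Hilbert scheme
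of smooth tricanonical curves of genus $g$. By Deligne and Mumford \cite{DM}, $H_g$
is smooth and irreducible in every characteristic. The sheaves
$\rho_*\omega_{\mathcal{C}/H_g}^j$, $j\geq0$, are locally free and commute with base
change, and they form a finitely generated algebra. Let $V$ be the complement of
the zero section in the vector bundle with fibers $H^0(C,\omega_C^{r-1})$. Over $V$
there is a tautological $\sigma$, so the definition of $Q(C,\sigma)$ gives a
projective family over $V$. It is flat, because the equation is a nonzerodivisor on
every fiber. As $V$ is an irreducible quasi-projective variety, any two of its
points lie on an irreducible curve. We pull the family back to the normalization of
that curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose very ample line bundles on $X$ and $X'$ satisfying \eqref{acm}, of degrees
$d$ and $d'$. Choose $m$ and $m'$ as in Lemma \ref{same}. By \eqref{genus}, the
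curves $C\subset X$ and $C'\subset X'$ of Proposition \ref{cone} have the same genus
$g\geq2$.

Let $a=\sum m_i$. The bundle $\theta=L|_C$ is very ample, so it has two sections
$s,s'$ without common zeros, and the previous section applies. For $0\leq j\leq r$
put
$$Y_j=Y(a,\dots,a,m_{j+1},\dots,m_r).$$
By Proposition \ref{cone} we have $X\sim Y_0$. Since $m_j<a$, Proposition
\ref{bit}(i) shows that $Y_{j-1}\dashrightarrow Y_j$ is a bitransition inverse to a
Kustin--Miller unprojection. For $n=3$, the composition $Y_0\dashrightarrow Y_2$ is a
bitransition by Proposition \ref{bit}(ii).

The last variety $Y_r$ is defined by the ring
$$R(C,\theta)[y_1,\dots,y_r,x]/(y_1\cdots y_r-s^{a(r-1)}x),$$
in which all the new variables have weight $a$. Because $\theta^a\cong\omega_C$, its
$a$-th Veronese subring is the ring defining $Q(C,\sigma)$, with
$\sigma=s^{a(r-1)}\in H^0(C,\omega_C^{r-1})$. Hence $Y_r\cong Q(C,\sigma)$.

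The same construction leads from $X'$ to $Y_r'\cong Q(C',\sigma')$. Finally
$Y_r\sim Y_r'$ by Proposition \ref{move}.
\end{proof}

\begin{ex}
Let $X$ be a quintic threefold. Let $X'\subset\PP^9$ be the intersection of two
Grassmannians $G(2,5)$ described in \cite{Kap}, which has degree $25$. We may take
$m=(2,3)$ and $m'=(1,2)$, since $5\cdot6\cdot5=25\cdot2\cdot3=150$. Both curves then
have genus $76$.
\end{ex}

\begin{rem}
For $n=3$ the variety $Q(C,\sigma)$ is a quadric section of the triple cone over the
canonical model of $C$. Its polarization has degree $4g-4$ and $g+3$ independent
sections. For $2\leq g\leq10$ these are the invariants of the nine threefolds in the
cascade of \cite[Section 6]{Kap}, which ends with the quadric sections of Mukai
fourfolds. Cones over canonical curves are available in every genus, and the proof
shows that every Calabi--Yau threefold is one degeneration and one bitransition away
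from a quadric section of such a cone.
\end{rem}

\section{Log canonical singularities}

In this section $k=\mathbb{C}$. At a general point of the vertex locus,
$Q(C,\sigma)$ is the product of a smooth variety and the affine cone over $C$. As
$g\geq2$, this singularity is not log canonical. We now show that no proof of Theorem
\ref{main} can stay among log canonical varieties.

Following \cite{OS}, we say that a Calabi--Yau $n$-fold is \emph{of type A} if it is
the quotient of an abelian variety by a finite group acting freely. Threefolds of type
A exist; the first example is due to Igusa (see \cite{OS}). Their fundamental group is
infinite, so the quintic is not one of them. For canonical singularities the next
statement is presumably known to experts.

\begin{thm}\label{lc}
Consider a chain of deformations and birational morphisms between singular
Calabi--Yau $n$-folds. Assume that all its members, including all fibers of the
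deformations, are log canonical. If one member is of type A, then all are.
\end{thm}

\begin{proof}
Let $X=A/G$ be of type A. It is enough to treat a single step starting at $X$.

\emph{Birational morphisms.} Let $X\to Y$ be birational. An ample bundle on $Y$ pulls
back to a nef and big bundle on $A$, and such a bundle is ample. So $X\to Y$ is finite,
hence an isomorphism. Now let $Y\to X$ be birational. The volume form of $X$ pulls back
to a nonzero section of $\omega_Y\cong\OO_Y$ which vanishes on every exceptional
divisor. So there is no exceptional divisor, and since $X$ is smooth the morphism is an
isomorphism.

\emph{Deformations.} Let $\mathcal{Y}\to U$ be a deformation with log canonical fibers,
one of which is $X$. Every smooth fiber is diffeomorphic to $X$. It therefore has a
finite \'etale Galois cover with trivial canonical bundle and $b_1=2n$, which is an
abelian variety by the decomposition theorem \cite{Bea}. So all smooth fibers are of
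type A, and so is the geometric generic fiber. It remains to show that every fiber
$Y_0$, $0\in U$, is smooth.

We may replace $U$ by a finite cover, or by a neighborhood of a point over $0$. The
total space stays normal, because all fibers are normal. We can thus assume that the
fibers other than $Y_0$ are smooth, and that the generic fiber is $A_\eta/G$, where
$A_\eta$ is an abelian variety over $\mathbb{C}(U)$ and $G$ is a finite group acting
freely. Let $\mathcal{A}$ be the normalization of $\mathcal{Y}$ in the function field
of $A_\eta$, and let $A_0$ be its fiber over $0$. After shrinking $U$, the cover
$\mathcal{A}\to\mathcal{Y}$ is \'etale outside $Y_0$. By Abhyankar's lemma, after a
further base change it is \'etale over the generic point of $Y_0$ too. By purity it is
then \'etale over all smooth points of $\mathcal{Y}$, and these include the smooth
points of $Y_0$. In particular $A_0$ is regular in codimension one.

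By inversion of adjunction \cite{Kaw} the pair $(\mathcal{Y},Y_0)$ is log canonical.
The cover is \'etale in codimension one, so $(\mathcal{A},A_0)$ is log canonical as well
\cite[Proposition 5.20]{KM}. As $A_0$ is Cartier and $\mathcal{A}\setminus A_0$ is
smooth, $\mathcal{A}$ is klt, hence Cohen--Macaulay \cite[Theorem 5.22]{KM}. It follows
that $A_0$ is normal. It is connected by Zariski's theorem and log canonical by
adjunction.

The numbers $h^i(\OO)$ are constant in flat projective families with log canonical
fibers \cite{KK}. So $h^1(A_0,\OO_{A_0})=n$. For a normal projective complex variety,
$\Pic^0$ is an abelian variety of dimension $h^1(\OO)$. Hence all fibers of
$\Pic^0_{\mathcal{A}/U}$ are abelian varieties of dimension $n$, and it is an abelian
scheme over $U$ \cite[Theorem 5.4 and Proposition 5.20]{Kl}. Let $\mathcal{A}'$ be the
dual abelian scheme. The origin of $A_\eta$ extends to a section of
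$\mathcal{A}\to U$, so the Poincar\'e bundle defines a $U$-morphism
$\mathcal{A}\to\mathcal{A}'$. It is an isomorphism on the generic fiber, and so is
birational and surjective. It contracts no divisor, because the fibers of
$\mathcal{A}\to U$ are irreducible. As $\mathcal{A}'$ is smooth, it is an isomorphism.

Thus $\mathcal{A}$ is smooth over $U$. The fixed locus of any nontrivial element of
$G$ is then smooth over $U$ as well. It misses the generic fiber, so it is empty.
Therefore $\mathcal{Y}=\mathcal{A}/G$ is smooth over $U$.
\end{proof}

\begin{rem}
Theorem \ref{lc} concerns varieties with infinite fundamental group. It says nothing
about simply connected threefolds, nor about degenerations which are not normal.
\end{rem}

\end{document}
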